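\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Patrascu}{P\v{a}tra\c{s}cu}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PJ}{\mathrm{PJ}}
\newcommand{\MB}{\textsc{MedianBit}}

\title{A Short Proof of the (Oblivious) Time-Space Tradeoff for the Median}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Beame, Liew, and
\Patrascu\ that oblivious branching programs with space $S$ need time
$\Omega(n\log\log_S n)$ to compute the low order bit of the median of $n$
integers from $\{1,\ldots,2n\}$. The proof uses only counting and one
application of Jensen's inequality. It also yields the stronger bound
$\Omega(n\log_S n)$, which is optimal for $\log^2 n\le S\le n$.
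\end{abstract}

\section{Introduction}

The median of $n$ numbers can be found in linear time~\cite{bfprt}, provided
that one has room to rearrange them. When the input is read-only and there
are just $S$ bits of working memory, the known algorithms instead return to
the input many times. It is natural to ask how much of this rereading is
necessary.

The question was first studied for algorithms that sweep across the input.
Munro and Paterson~\cite{mp} showed that roughly $n^{1/p}$ registers are
necessary and sufficient for comparison algorithms making $p$ passes, and
Frederickson~\cite{fred} refined the running time. Guha and
McGregor~\cite{gm} and Chakrabarti, Cormode, and McGregor~\cite{ccm} proved
multipass lower bounds without the restriction to comparisons. A random
input order reduces the number of passes to a double logarithm~\cite{mr},
and Chakrabarti, Jayram, and \Patrascu~\cite{cjp} showed that this cannot be
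improved. For randomized comparison algorithms with unrestricted access to
the input, Chan~\cite{chan} proved that the time required is
$\Omega(n\log\log_S n)$ and gave a corresponding algorithm.

\vskip 1ex
\noindent{\it Multipass versus oblivious algorithms\ }
An oblivious algorithm may follow any sequence of input positions that is
fixed in advance, and may compute anything it likes on the values it reads.
Beame, Liew, and \Patrascu~\cite{blp} considered such algorithms for \MB,
the low order bit of the median of $n$ integers from $\{1,\ldots,2n\}$.
Their main theorem states that a deterministic oblivious branching program
for \MB\ with time $T\le kn$ has size
$2^{\tilde\Omega(n^{1/2^{4k+2}})}$, where $\tilde\Omega$ suppresses
logarithmic factors, and that with space $S$ it has
$T\ge 0.25\,n\log\log_S n-cn$ for a constant $c$.

Their proof, the only one that we know of, has three components. The first
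is a two-party round elimination lemma, proved using mutual information,
Pinsker's inequality, and correlated sampling. The second is a recursive
distribution that stays hard when its elements are split at random between
two players, analyzed using tail bounds and ratios of binomial coefficients.
The third is a lemma of Okol'nishnikova~\cite{okol} and Ajtai~\cite{ajtai}
that extracts a two-party protocol from the program.

\vskip 1ex
\noindent{\it Our results\ }
We prove their theorem without any of these components. In fact we show
that time $kn$, for an integer $k$, forces space $\Omega(n^{1/k}/k^2)$, and
hence that $T=\Omega(n\log_S n)$. Since $k$ passes suffice with space
$O(n^{1/k}\log n)$, no fixed order of access is much better than sweeping.

The idea is to cut the computation into $k+1$ phases, each making somewhat
fewer than $n$ queries. Every phase then misses many input positions, and we
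know which ones. We encode a pointer jumping problem on a tree as a median
problem and store level $i$ of the tree in positions that phase $i$ misses.
It does not matter what else the phase reads. A short induction shows that
pointer jumping is hard under this one restriction.

The ingredients come from earlier work. Babai, Nisan, and Szegedy~\cite{bns}
related oblivious programs to players who each see all but one part of the
input. The hardness of tree pointer jumping for such players, speaking once
each in order, is a theorem of Viola and Wigderson~\cite{vw}. Our
Lemma~\ref{lem:pj} is a version of that theorem and follows their strategy
of inducting on many instances at once and rerunning the protocol on fresh
pointers. We carry this out as a single moment calculation, which loses only
a factor $O(k^2)$. The encoding of a pointer by small and large padding
elements appears, in various forms, in~\cite{gm,ccm,cjp,blp}. Our
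contribution is this calculation and the observation that, together with the
encoding, it is all that the oblivious lower bound needs. The proof relies
on no cited result.

\section{Preliminaries}

We write $[n]=\{1,\ldots,n\}$ and take logarithms to base 2. The median of
$n$ numbers is the $\mu$-th smallest, where $\mu$ may be fixed as either
$\lfloor (n+1)/2\rfloor$ or $\lceil (n+1)/2\rceil$.

A \emph{branching program} on inputs from $[2n]^n$ is a directed acyclic
multigraph with one source. Each sink carries an output bit. Every other
node queries a position in $[n]$ and has one outgoing edge for each value in
$[2n]$. An input thus determines a path from the source to a sink, and hence
an output. The \emph{time} $T$ is the length of a longest path, the
\emph{size} is the number of nodes, and the \emph{space} $S$ is the
logarithm of the size. The program is \emph{oblivious} if all source-sink
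paths query the same sequence of positions. Our lower bounds need the
program to be correct only on lists of distinct integers.

\emph{Pointer jumping} is defined on the complete $b$-ary tree of depth $k$,
whose vertices at depth $i$ are the strings in $[b]^i$. An input is a tuple
$x=(x_0,\ldots,x_k)$. For $i<k$, the map $x_i:[b]^i\to[b]$ gives each vertex
$v$ at depth $i$ a pointer to its child $(v,x_i(v))$. The map
$x_k:[b]^k\to\{0,1\}$ gives each leaf a bit. The value $\PJ(x)$ is the bit
at the leaf reached by following pointers from the root.

A \emph{phase protocol} with space $S$ has sets $Q_0,\ldots,Q_k$ of at most
$2^S$ states each, an initial state in $Q_0$, and phases $0,\ldots,k$.
Phase $i$ is an arbitrary function that takes a state in $Q_i$ and the input
$x$ to a state in $Q_{i+1}$ and \emph{does not depend on $x_i$}. Here
$Q_{k+1}=\{0,1\}$, and the last state is the output.

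\section{Phase Elimination}

\begin{lemma}\label{lem:pj}
Let $k$ and $S$ be positive integers, $t=16k$, and $b=t^2S$. For uniformly
random $x$, a phase protocol with space $S$ outputs $\PJ(x)$ with
probability at most $5/8$.
\end{lemma}

Because phase $i$ cannot see the pointers at depth $i$, the state that it
produces serves equally well for $r$ different choices of these pointers. By
guessing this $S$-bit state we can therefore trade one run of the protocol
for nearly $r$ runs at different vertices one level down. For $r\gg S$ the
cost of the guess per new run is small.

\begin{proof}
A \emph{run from depth $i$} is a pair $(q,y)$, where $q\in Q_i$ and $y$ is a
value of $(x_0,\ldots,x_{i-1})$. It \emph{sits at} the vertex of depth $i$
to which the pointers in $y$ lead. It \emph{succeeds} on
$z=(x_i,\ldots,x_k)$ if phases $i,\ldots,k$, started in state $q$ on input
$(y,z)$, output $\PJ(y,z)$. Put $\alpha_i=\frac12+\frac{2(k-i)}{t}$. We
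prove the following by downward induction on $i$.
\begin{quote}
\emph{If a collection of runs from depth $i$ sits at $m$ distinct vertices,
then all of them succeed on a uniformly random $z$ with probability at most
$\alpha_i^m$.}
\end{quote}
The lemma is the case $i=0$, $m=1$, since $\alpha_0=5/8$.

By discarding runs, we may assume that the collection consists of $m$ runs
$(q_j,y_j)$ at distinct vertices $v_j$. Let $p$ be the probability that all
of them succeed. If $i=k$, their outputs do not depend on $z=x_k$, while the
correct answers $x_k(v_j)$ are independent uniform bits. Hence
$p=2^{-m}=\alpha_k^m$.

Now let $i<k$, $\alpha=\alpha_{i+1}$, and $r=tS$. Write $z=(u,w)$, where $u$
gives the pointers at depth $i$. Choose $w$ and $r$ values $u_1,\ldots,u_r$
of $u$ uniformly and independently. By Jensen's inequality,
\[
p^r\le \E_w\Big[\Pr_u[\text{all runs succeed on }(u,w)]^r\Big]
=\Pr[\text{all runs succeed on each of }(u_1,w),\ldots,(u_r,w)].
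\]
Phase $i$ takes run $j$ to a state that may depend on $w$ but not on $u$. So
the event on the right implies that, for some
$(q'_1,\ldots,q'_m)\in Q_{i+1}^m$, the runs
\[
\big(q'_j,\,(y_j,u_\ell)\big),\qquad j\in[m],\ \ell\in[r],
\]
from depth $i+1$ all succeed on $w$. These runs sit at the vertices
$(v_j,u_\ell(v_j))$. Let $M$ be the number of distinct vertices among them,
which depends only on $u_1,\ldots,u_r$. For fixed $u_1,\ldots,u_r$, apply
the inductive hypothesis to each of the at most $2^{Sm}$ tuples of states
and take a union bound. Averaging over $u_1,\ldots,u_r$ then gives
\[
p^r\le 2^{Sm}\,\E[\alpha^M].
\]

The $mr$ pointers $u_\ell(v_j)$ are independent and uniform in $[b]$. Reveal
them one at a time. Each contributes a factor $\alpha$ to $\alpha^M$ if it
leads to a new vertex, and a factor 1 otherwise. Only pointers with the same
$j$ can lead to the same vertex, so whatever has been revealed, a repeat has
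probability at most $r/b=1/t$. Thus each factor has conditional expectation
at most $\alpha+1/t$, and $\E[\alpha^M]\le(\alpha+1/t)^{mr}$. Since
$S/r=1/t$ and $\alpha+1/t\le1$, we conclude that
\[
p^{1/m}\le 2^{1/t}\Big(\alpha+\frac1t\Big)
\le\Big(1+\frac1t\Big)\Big(\alpha+\frac1t\Big)
\le\alpha+\frac2t=\alpha_i.\qedhere
\]
\end{proof}

\section{Pointer Jumping and (the Low Order Bit of) the Median}

Each vertex of the tree will use its pointer to decide how many small and
large values to contribute, thereby steering the median into the subtree
that it points to.

\begin{lemma}\label{lem:encode}
Suppose that $N=(2b-1)^k\le n$. There are lists $E_0(x_0),\ldots,E_k(x_k)$
of fixed lengths $n_0,\ldots,n_k$ summing to $N$, and a fixed list $P$ of
length $n-N$, with the following property. For every $x$, these lists
together consist of $n$ distinct integers from $[2n]$ whose median has low
order bit $\PJ(x)$.
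\end{lemma}

\begin{proof}
Let $N_i=(2b-1)^{k-i}$. We give each vertex at depth $i$ an interval of
$2N_i$ consecutive integers, beginning with $[n-N+1,n+N]$ at the root. A
vertex at depth $i<k$ divides its interval as follows, where $L=N_{i+1}$:
\[
\underbrace{\text{left margin}}_{(b-1)L}\quad
\underbrace{\text{child }1}_{2L}\quad\cdots\quad
\underbrace{\text{child }b}_{2L}\quad
\underbrace{\text{right margin}}_{(b-1)L}.
\]
If its pointer is $j$, it contributes the first $(b-j)L$ values of its left
margin and the first $(j-1)L$ values of its right margin. This is $(b-1)L$
values for every $j$. A leaf has an interval of two values and contributes
the one whose parity is its bit. Let $E_i(x_i)$ list the contributions of
the vertices at depth $i$. All contributed values are distinct.

By induction from the leaves, the subtree of a vertex at depth $i$
contributes $bL+(b-1)L=N_i$ values in all. If the vertex points to child
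$j$, exactly $(b-j)L+(j-1)L=(b-1)L$ of these values lie on each side of that
child's interval. So the median of the subtree is the median of the subtree
of child $j$. It follows that the median of all $N$ values is the value
contributed by the leaf that the pointers reach, and its parity is $\PJ(x)$.

Finally, let $P$ consist of $\mu-(N+1)/2$ distinct values below the root's
interval and $n-\mu-(N-1)/2$ distinct values above it. Both counts are
nonnegative integers because $N\le n$ is odd. They sum to $n-N$, which is
the number of values available on each side. The median of the $N$ values is
now the $\mu$-th smallest of all $n$.
\end{proof}

\section{The Lower Bound for Oblivious Branching Programs}

\begin{theorem}\label{thm:main}
Let $k$ and $S$ be positive integers. If an oblivious branching program of
size at most $2^S$ computes \MB\ for $n$ distinct integers from $[2n]$ in
time $T\le kn$, then
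\[
S>\frac{n^{1/k}}{(32k)^2}.
\]
\end{theorem}

\begin{proof}
Suppose not, and let $b=(16k)^2S$, so that $4b\le n^{1/k}$. Then
$N=(2b-1)^k\le n/2^k\le n/(k+1)$, and therefore $T\le(k+1)(n-N)$. Cut the
query sequence into consecutive, possibly empty, phases $0,\ldots,k$ of at
most $n-N$ queries each.

Take the lists of Lemma~\ref{lem:encode}. Each phase misses at least
$N=n_0+\cdots+n_k$ positions, so we can greedily choose disjoint sets
$I_0,\ldots,I_k$ of positions such that $|I_i|=n_i$ and phase $i$ queries
nothing in $I_i$. Given $x$, write $E_i(x_i)$ in the positions $I_i$, write
$P$ in the remaining positions, and run the program. Its output is $\PJ(x)$.

The node reached at the end of phase $i$ is determined by the node at its
start and the values that it queries, and these values do not depend on
$x_i$. Taking $Q_i$ to be the set of nodes at which phase $i$ can start, we
have a phase protocol with space $S$ that is always correct. This
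contradicts Lemma~\ref{lem:pj}.
\end{proof}

Since $\lceil k\rceil\le 2^{4k+2}$, the next corollary contains both parts
of the theorem of~\cite{blp}.

\begin{corollary}\label{cor:main}
Let $n\ge4$, and let an oblivious branching program compute \MB\ for $n$
distinct integers from $[2n]$ in time $T$ and space $S$. If $T\le kn$ for a
real number $k$, then its size is
$2^{\Omega(n^{1/\lceil k\rceil}/\log^2 n)}$. Moreover,
\[
T\ \ge\ \tfrac1{28}\,n\log_S n\ \ge\ 0.25\,n\log\log_S n-n.
\]
\end{corollary}

\begin{proof}
The program queries every position. Otherwise we could arrange
$2,4,\ldots,2n$ with the median in an unqueried position and lower it by 1
unnoticed. Hence $T\ge n$ and $S\ge\log n\ge2$. For every integer
$K\ge T/n$ we have
\[
n^{1/K}\le 2^{11}S\log^2 n\le S^{14}.
\]
The first inequality is trivial if $K>\log n$, and otherwise follows from
Theorem~\ref{thm:main} applied with $K$ and $\lceil S\rceil\le2S$. Taking
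$K=\lceil k\rceil$ gives the size bound. Taking
$K=\lceil T/n\rceil\le 2T/n$ gives $\log_S n\le 14K\le 28T/n$. The last
inequality of the corollary holds because
$\log a=\log 7+\log(a/7)\le 3+a/7$ for all $a>0$.
\end{proof}

These bounds are matched by ordinary radix selection. One pass with $B$
counters narrows an interval known to contain the median by a factor of $B$,
so $\lceil\log_B 2n\rceil$ passes and space $O(B\log n)$ suffice. This gives
space $O(n^{1/k}\log n)$ with $k$ passes, and time $O(n\log_S n)$ for
$\log^2 n\le S\le n$.

\subsection*{Determinism versus nondeterminism for time-bounded oblivious BPs}

As noted in~\cite{blp}, both \MB\ and its complement have nondeterministic
oblivious programs of length $n$ and polynomial size: guess the median, then
count the inputs below it and equal to it. By Corollary~\ref{cor:main}, a
deterministic oblivious program of polynomial size needs length
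$\Omega(n\log n/\log\log n)$. The analog of
$\mathsf{P}\ne\mathsf{NP}\cap\mathsf{coNP}$ established in~\cite{blp} for
length $o(n\log\log n)$ therefore extends to length $o(n\log n/\log\log n)$.

\section{Beyond a Fixed Order of Access}

The sets $I_i$ in the proof of Theorem~\ref{thm:main} depend on the program
only through its query sequence and the bounds $k$ and $S$. All programs
with the same sequence and bounds are thus correct with probability at most
$5/8<2/3$ under one and the same input distribution. By averaging,
Theorem~\ref{thm:main} also holds for randomized programs with error $1/3$
whose query sequence is fixed.

The argument does not apply when the order of access depends on random
choices or on the input, so it is consistent with Chan's faster randomized
algorithm~\cite{chan}. For the same reason, it bypasses the random-partition
communication bound that~\cite{blp} use as an intermediate step and does not
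reprove it. It also leaves untouched their conjecture that time
$\Omega(n\log\log_S n)$ is necessary for general branching programs.

\end{document}
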